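\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nint}[1]{[\![#1]\!]}

\title{Tight Ancilla Bounds for Subarchitectures\\ in Quantum Layout Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum Layout Synthesis (QLS) inserts SWAP gates into a circuit until it fits
the coupling graph of a platform. Exact tools save time by mapping an $n$-qubit
circuit to subarchitectures with $n+k$ qubits. The result is optimal for $k$
ancillas, but it comes with no guarantee relative to the whole platform.

We provide this guarantee for large square, square-octagon and heavy-hex
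platforms, and prove that it is tight. There are constants $c$ and $C$ such that
with at most $cn^2$ ancillas, the SWAP count can exceed the global optimum by any
factor. With at least $Cn^2$ ancillas, the worst-case factor is
$1+\Theta(n/\sqrt{k})$.

The upper bound is attained by one fixed subarchitecture. So a single call to an
exact tool on $O(n^2/\varepsilon^2)$ qubits gives a layout within a factor
$1+\varepsilon$ of the global optimum, however long the circuit is. No choice of
subarchitectures achieves this with asymptotically fewer qubits.
\end{abstract}

\begin{IEEEkeywords}
Quantum Layout Synthesis, Subarchitectures, Ancilla qubits, Approximation.
\end{IEEEkeywords}

\section{Introduction}
A superconducting quantum platform offers binary gates only along the edges of
its \emph{coupling graph}. A compiler must therefore place the logical qubits of
a circuit on physical qubits, and move them around with SWAP gates. This task is
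called \emph{layout synthesis}.

SWAP gates add noise, so one wants as few as possible. Finding the minimum is
NP-hard~\cite{Siraichi,Ito}. \emph{Exact} tools use constraint
solvers~\cite{Wille,Shaik} or, most recently, parallel
branch-and-bound~\cite{Valois}. Their search space grows with the platform, even
if the circuit has few qubits.

\emph{Subarchitectures} limit this growth. The first
proposals~\cite{Wille,Burgholzer} map an $n$-qubit circuit to subgraphs with $n$
physical qubits. Peham et al.~\cite{Peham} showed that additional qubits, called
\emph{ancillas}, can save SWAP gates, and that it is difficult to tell how many
are needed. Milkevych, van de Pol and Shaik~\cite{MPS} enumerate all maximal
connected subarchitectures with $n+k$ qubits, and obtain the best layout with at
most $k$ ancillas. There can be exponentially many candidates, and to certify a
global optimum their method raises $k$ until it reaches the whole platform. They
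leave open how to bound the required $k$. We know of no earlier result that
quantifies the loss caused by an ancilla bound.

\paragraph*{Contribution}
We determine the worst-case loss, up to constant factors in both $n$ and $k$
(Theorem~\ref{thm:main}). We cover the square, square-octagon and heavy-hex
lattices, on which the three large platforms in~\cite{MPS} are based (Sycamore,
Rigetti-80 and Eagle).

For the upper bound, we \emph{fold} an arbitrary layout into a small ball of the
lattice. For $k\ge Cn^2$, this replaces the enumeration of~\cite{MPS} by a single
subarchitecture, and gives a guarantee relative to the global optimum. For the
lower bound, we construct circuits whose optimal layouts travel across the
platform. These circuits are hard for all subarchitectures at once. In
particular, no ancilla bound that depends only on $n$ guarantees exact
optimality.

Our results are asymptotic. The constants are too large to give useful numbers
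for platforms with about 100 qubits, and we report no experiments.

\section{Preliminaries}
\paragraph*{Graph terminology}
We write $G'\sqsubseteq G$ if $G'$ is a subgraph of $G$. An \emph{embedding} is
an injective map on vertices that sends edges to edges. The \emph{ball} $B(o,r)$
is the subgraph induced by the vertices at graph distance at most $r$ from $o$.

\paragraph*{Quantum Layout Synthesis}
A circuit $\Gamma$ is a sequence of unary gates and CX gates on $n$ logical
qubits. An \emph{allocation} $\alpha$ maps these qubits injectively to the
vertices of a graph $G$. A SWAP exchanges the contents of two adjacent vertices,
which may be empty. A \emph{routing} with $S$ SWAPs is a sequence
$\alpha_0,\ldots,\alpha_S$ of allocations, each obtained from the previous one by
a SWAP. It \emph{executes} $\Gamma$ if the gates can be given non-decreasing
times $t$, such that the qubits of each CX gate are adjacent under its
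$\alpha_t$. Let $\opt(\Gamma,G)$ be the least such $S$. This is the problem
of~\cite{MPS}, stated in terms of allocations.%
\footnote{All results remain true if gates on disjoint qubits may be reordered.
The upper bound reproduces the adjacencies of every $\alpha_t$. In the circuits
for the lower bound, consecutive gates share a qubit.}

\paragraph*{Subarchitectures}
A \emph{subarchitecture} of a platform $P$ is a connected induced subgraph. Let
$\opt_k(\Gamma,P)$ be the minimum of $\opt(\Gamma,A)$ over all subarchitectures
$A$ with at most $N=n+k$ vertices. The method of~\cite{MPS} computes this value.
Its worst-case ratio $\rho_P(n,k)$ is the least $\rho\in[1,\infty]$ such that
\[\opt_k(\Gamma,P)\le\rho\cdot\opt(\Gamma,P)\]
for all $n$-qubit circuits $\Gamma$. It is $\infty$ if no finite $\rho$ works.

\paragraph*{Lattices}
Throughout, $\Lambda$ is one of three infinite plane graphs: the square grid, the
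regular tiling by squares and octagons, or the heavy-hex lattice (the regular
hexagonal tiling with an extra vertex at the midpoint of each edge). A
\emph{platform} is a finite connected subgraph $P\sqsubseteq\Lambda$. It
\emph{contains an $r$-ball} if some ball $B(o,r)$ of $\Lambda$ is a subgraph of
$P$. Such a ball has $\Theta(r^2)$ vertices. All constants depend on $\Lambda$
only.

A \emph{symmetry} is an isometry of the plane that maps $\Lambda$ onto itself. It
has the form $x\mapsto Rx+a$, where $R$ lies in a group $\mathcal R$ with at most
12 elements. Each lattice has two perpendicular mirror lines and is periodic
along both. We take these as axes, with multiples of the periods as units, such
that:
\begin{itemize}
\item all maps $(x,y)\mapsto(\pm x+i,\pm y+j)$ with $i,j\in\Z$ are symmetries;
\item every edge has length at most 1 in the maximum norm $\|\cdot\|$ of these
coordinates.
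\end{itemize}
By periodicity, there is a constant $\kappa$ with
$\|z-z'\|\le\dist(z,z')\le\kappa\|z-z'\|$ for all vertices $z,z'$. After a
translation, we may assume that the centre $o$ of a given ball lies in the unit
square.

\paragraph*{Relocation}
For allocations on $\Lambda$, let
$D(\alpha,\beta)=\sum_q\dist(\alpha(q),\beta(q))$, and let $\sw(\alpha,\beta)$ be
the least number of SWAPs that turn $\alpha$ into $\beta$. The following bounds
are standard in token swapping~\cite{Miltzow}. We include a proof that allows
empty vertices.

\begin{lemma}\label{lem:reloc}
We have $D(\alpha,\beta)/2\le\sw(\alpha,\beta)\le2D(\alpha,\beta)$. The upper
bound can be met using only shortest paths between the vertices $\alpha(q)$ and
$\beta(q)$.
\end{lemma}
\begin{proof}
A SWAP moves at most two qubits by one edge, which gives the lower bound. The
contents of two vertices at distance $d$ can be exchanged with $2d-1$ SWAPs along
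a shortest path, restoring all vertices in between. The arcs
$\alpha(q)\to\beta(q)$ form disjoint directed paths and cycles. For each one,
with vertices $z_0,\ldots,z_r$ in order, exchange $z_{i-1}$ with $z_i$ for
$i=r,\ldots,1$. This brings its qubits to their targets and uses each arc at most
once.
\end{proof}

\section{Approach based on a Single Subarchitecture}
On arbitrary coupling graphs, no ancilla bound gives a finite ratio. Following an
idea from~\cite{Peham}, join a triangle and a 4-cycle by a path with more than
$N$ vertices. Let a circuit first repeat CX gates along a triangle many times,
and then along a 4-cycle. The whole platform needs a fixed number of SWAPs. A
subarchitecture misses one of the two cycles, and pays for each repetition. On
lattices, we obtain the following trade-off.

\begin{theorem}\label{thm:main}
There are constants $c,C,n_0>0$ such that for all $n\ge n_0$, all $k\ge0$, and
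every platform $P$ that contains a $C(n+\sqrt k)$-ball:
\begin{enumerate}
\item If $k\le cn^2$, then $\rho_P(n,k)=\infty$.
\item If $k\ge1$, then $\rho_P(n,k)\ge1+cn/\sqrt k$.
\item If $k\ge Cn^2$, then $\rho_P(n,k)\le1+Cn/\sqrt k$. This bound is met by one
ball, the same for all circuits.
\end{enumerate}
\end{theorem}

Items 1 and 2 are proved in Sec.~\ref{sec:lower}. Item 3 follows from the next
theorem, which holds for all $n\ge1$.

\begin{theorem}\label{thm:fold}
There is a constant $C_0\ge16$ such that for every $n$-qubit circuit $\Gamma$,
every vertex $o$ and every real $\lambda\ge16n$,
\[\opt\bigl(\Gamma,B(o,C_0\lambda)\bigr)\le
\Bigl(1+\frac{C_0n}{\lambda}\Bigr)\opt(\Gamma,\Lambda).\]
\end{theorem}

To get item 3, choose $\lambda=\Theta(\sqrt k)$ such that $B(o,C_0\lambda)$ has
at most $k$ vertices. If $C$ is large enough, then $\lambda\ge16n$ and this ball
lies in $P$. Finally, $\opt(\Gamma,\Lambda)\le\opt(\Gamma,P)$.

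The idea behind Theorem~\ref{thm:fold} is to fold the lattice like a paper map.
Two things go wrong: qubits may lie on a crease, and qubits on different sheets
may land on the same vertex. We avoid both by moving the sheet boundaries and the
sheets over time. One lemma bounds both movements.

\subsection{Evading moving obstacles}
For real functions on a finite set $\Omega$, write
$\langle\sigma,w\rangle=\sum_\omega\sigma(\omega)w(\omega)$. The proof below uses
\emph{work functions}, known from metrical task systems~\cite{BLS}.

\begin{lemma}\label{lem:evade}
Let $(\Omega,d)$ be a finite metric space. Let
$\sigma_1,\ldots,\sigma_J:\Omega\to\mathbb R$ all have the same sum $\Sigma>0$.
Assume $\langle\sigma_{t+1}-\sigma_t,w\rangle\le\delta_t$ for all $t<J$ and all
1-Lipschitz $w$. Then there are points $\omega^1,\ldots,\omega^J$ with
$\sigma_t(\omega^t)>0$ for all $t$, and
\[\sum_{t<J}d(\omega^t,\omega^{t+1})\le\frac1\Sigma\sum_{t<J}\delta_t.\]
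\end{lemma}
\begin{proof}
Call $\omega$ \emph{free at $t$} if $\sigma_t(\omega)>0$. Free points exist,
since $\Sigma>0$. Put $W_0=0$ and
\[W_t(\omega)=\min\{W_{t-1}(\omega')+d(\omega',\omega):
\omega'\text{ free at }t\}.\]
Each $W_t$ is 1-Lipschitz. Hence $W_t\ge W_{t-1}$, with equality at the points
that are free at $t$. The number $w^*=\min W_J$ is the least length of a sequence
of free points.

Let $w_t=\min(W_t,w^*)$. It is 1-Lipschitz, with $w_0=0$ and $w_J=w^*$
everywhere. The difference $w_t-w_{t-1}$ is non-negative, and vanishes where
$\sigma_t>0$. So $\langle\sigma_t,w_t\rangle\le\langle\sigma_t,w_{t-1}\rangle$.
This gives $\langle\sigma_1,w_1\rangle\le0$ and
\[\langle\sigma_{t+1},w_{t+1}\rangle\le\langle\sigma_{t+1},w_t\rangle
\le\langle\sigma_t,w_t\rangle+\delta_t.\]
Summing up, $\Sigma w^*=\langle\sigma_J,w_J\rangle\le\sum_t\delta_t$.
\end{proof}

\subsection{Folding a routing into a ball}
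We now prove Theorem~\ref{thm:fold}. Fix an optimal routing
$\alpha_0,\ldots,\alpha_S$ of $\Gamma$ on $\Lambda$. Each of its SWAPs moves at
least one qubit. We consider the steps $t=1,\ldots,S$. If $S=0$, we use a single
step with $\alpha_1=\alpha_0$ and no SWAP.

Give each qubit $q$ two \emph{markers}. In step $t$, the first lies on
$\alpha_{t-1}(q)$ and the second on $\alpha_t(q)$. There are $m=2n$ markers. Let
$z_i(t)$ be the position of marker $i$, and $U_t$ the set of these positions.
Both ends of the $t$-th SWAP are in $U_t$. A \emph{move} is a pair $(i,t)$ with
$z_i(t+1)\ne z_i(t)$. Each move follows an edge, and the number $M$ of moves is
at most $4S$.

We will embed each $U_t$ near the origin, in such a way that the embedding
changes little over time. There are four steps:
\begin{enumerate}
\item We fold the plane along random creases.
\item We assign markers to sheets, keeping neighbours together.
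\item We shift the sheets to avoid collisions.
\item We assemble the new routing.
\end{enumerate}

\subsubsection{Random creases}
Random partitions are a standard tool in geometric approximation~\cite{Arora}. We
need a random period as well as a random shift. Choose
$\xi\in[\frac1{2\lambda},\frac1\lambda]$ and $\theta\in[0,1)$ uniformly and
independently. Let $\nint a$ be the distance from $a$ to the nearest integer, and
put
\[f(x)=\nint{\xi x+\theta}/\xi,\qquad F(x,y)=(f(x),f(y)).\]
The function $f$ has slopes $\pm1$ and values in $[0,\lambda]$. Its break points
are $1/(2\xi)\ge\lambda/2$ apart. They define vertical and horizontal
\emph{creases}, which divide the plane into rectangular \emph{sheets}. On sheet
$s$, $F$ agrees with a map $F_s(x,y)=(\pm x+a,\pm y+b)$. Rounding $a$ and $b$ to
integers gives a symmetry $g_s$ with $\|g_s(z)-F_s(z)\|\le1$ for all $z$.

\begin{lemma}\label{lem:crease}
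Let $r>0$, and let $z,z'$ be points of the plane.
\begin{itemize}
\item[(a)] The expected number of creases within distance $r$ of $z$ is at most
$8r/\lambda$.
\item[(b)] If $\|z-z'\|>r$, then $\|F(z)-F(z')\|\le r$ has probability at most
$10r/\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
For fixed $\xi$, an interval of length $2r$ contains $4r\xi\le4r/\lambda$ break
points on average. Applying this to both coordinates gives (a).

For (b), take coordinates $x,x'$ of $z,z'$ with $\ell=|x-x'|>r$. For any reals
$a,a'$, the number $|\nint a-\nint{a'}|$ equals $\nint{a-a'}$ or $\nint{a+a'}$.
So $|f(x)-f(x')|\le r$ implies
\[\nint{\xi\ell}\le\xi r\quad\text{or}\quad\nint{\xi(x+x')+2\theta}\le\xi r.\]
The second event has probability at most $2r/\lambda$, by the choice of $\theta$.
If $\ell\le\lambda/2$, the first is impossible, as
$\nint{\xi\ell}=\xi\ell>\xi r$. Otherwise, $\xi\ell$ is uniform on an interval of
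length $I>1/4$. Then the first event has probability at most
$(2r/\lambda)\lceil I\rceil/I\le8r/\lambda$.
\end{proof}

\subsubsection{Assigning markers to sheets}
Consider a vertical crease $x=e$. Horizontal creases are treated in the same way.
Let $M_e$ be the number of moves that start within distance $m+2$ of the crease.
In step $t$, replace the $x$-coordinate of each marker by the nearest point of
the interval $[e-m-1,e+m+1]$. Sort the results as $a_1\le\cdots\le a_m$, and let
$a_0$ and $a_{m+1}$ be the ends of the interval.

We apply Lemma~\ref{lem:evade} to $\Omega=\{0,\ldots,m\}$ with the usual metric,
and to $\sigma_t(r)=a_{r+1}-a_r-1$. The sum is $\Sigma=m+1$. Up to a term that
does not depend on $t$,
\[\langle\sigma_t,w\rangle=\sum_{r=1}^m a_r\,\bigl(w(r-1)-w(r)\bigr).\]
So we can take $\delta_t=\sum_r|a_r(t+1)-a_r(t)|$. Sorting does not increase
$\ell_1$-distances, hence $\sum_t\delta_t\le M_e$. We obtain indices $r_t$ of
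gaps that are longer than 1, with $\sum_t|r_{t+1}-r_t|\le M_e/(m+1)$.

The \emph{cut} of this crease in step $t$ is the vertical line through the middle
of gap $r_t$. It has exactly $r_t$ markers on its left, and markers on opposite
sides are more than 1 apart horizontally. Two markers cannot cross the cut in
opposite directions between steps $t$ and $t+1$, because their horizontal
difference would change by more than 2. So exactly $|r_{t+1}-r_t|$ markers change
sides.

Every cut is within $m+1$ of its crease, and $\lambda/2\ge4m>2(m+1)$. So the cuts
appear in the same order as the creases. In step $t$, we assign marker $i$ to the
sheet $s_i(t)$ whose four cuts enclose it. This assignment has three properties:
\begin{itemize}
\item[(P1)] Markers on equal or adjacent vertices get the same sheet.
\item[(P2)] The vertex $y_i(t)=g_{s_i(t)}(z_i(t))$ satisfies
$\|y_i(t)-F(z_i(t))\|\le4m$.
\item[(P3)] The number $X$ of pairs $(i,t)$ with $s_i(t+1)\ne s_i(t)$ satisfies
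$\E X\le11M/\lambda$.
\end{itemize}
(P1) holds because edges have length at most 1. For (P2), the marker is within
$m+1$ of its sheet $s$. The maps $F$ and $F_s$ agree on that sheet and are
1-Lipschitz, so the distance is at most $2(m+1)+1\le4m$. For (P3), we have
$X\le\sum_eM_e/(m+1)$, summed over all creases. Lemma~\ref{lem:crease}(a) gives
$\E\sum_eM_e\le8(m+2)M/\lambda$, and $m\ge2$.

\subsubsection{Avoiding collisions between sheets}
A \emph{near miss} is a triple $(i,j,t)$ such that $(i,t)$ is a move,
$s_i(t)\ne s_j(t)$, and $\|y_i(t)-y_j(t)\|\le3m$. Let $Y$ be the number of near
misses. We bound the probability that a given triple is one, omitting the
argument $t$.
\begin{itemize}
\item Let $\|z_i-z_j\|>11m$. By (P2), a near miss implies
$\|F(z_i)-F(z_j)\|\le11m$. By Lemma~\ref{lem:crease}(b), this has probability at
most $110m/\lambda$.
\item Let $\|z_i-z_j\|\le11m$. In a near miss, a cut separates the two markers,
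so $z_i$ is within $13m$ of a crease. By Lemma~\ref{lem:crease}(a), this has
probability at most $104m/\lambda$.
\end{itemize}
Thus $\E Y\le110m^2M/\lambda$. From now on, we fix $\xi$ and $\theta$ with
\begin{equation}\label{eq:XY}
X+Y/m^2\le121M/\lambda.
\end{equation}

Only finitely many sheets ever receive a marker. Each of them gets an
\emph{offset} $\omega_s\in\{0,\ldots,m-1\}^2$. Let $\Omega$ be the set of all
such assignments $\omega$, with metric
$d(\omega,\omega')=\sum_s\|\omega_s-\omega'_s\|$ and uniform distribution $\mu$.
We say that $\omega$ \emph{collides} in step $t$ if
$y_i+\omega_{s_i}=y_j+\omega_{s_j}$ for some markers with $s_i\ne s_j$.

For markers $i<j$ on different sheets in step $t$, let $\nu$ be the uniform
distribution on those $\omega$ with
\begin{equation}\label{eq:cong}
\omega_{s_i}-\omega_{s_j}\equiv\lfloor y_j-y_i\rfloor\pmod m
\end{equation}
in both coordinates. On its support, $\nu=m^2\mu$. Put
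\begin{align*}
\chi&=\min\bigl(1,\max(0,\,2-\|y_i-y_j\|/m)\bigr),\\
\eta^t_{ij}&=\chi\cdot(\mu-\nu).
\end{align*}
For markers on the same sheet, put $\eta^t_{ij}=0$. Finally, let
\[\sigma_t=\frac\mu2+\frac1{m^2}\sum_{i<j}\eta^t_{ij}.\]
Its sum is $\Sigma=1/2$. If $\omega$ collides at a pair $i<j$, then $\chi=1$ and
(\ref{eq:cong}) holds for that pair. In that case,
\[\sigma_t(\omega)\le\mu(\omega)\Bigl(\frac12+\frac1{m^2}\binom m2-1\Bigr)<0.\]
So a point with $\sigma_t(\omega)>0$ does not collide.

Next we bound the change of $\sigma_t$. Let $w$ be 1-Lipschitz. We use two facts.
\begin{itemize}
\item $|\langle\mu-\nu,w\rangle|\le m$. Indeed, overwriting $\omega_{s_i}$ with
the solution of (\ref{eq:cong}) turns $\mu$ into $\nu$, and moves each point by
less than $m$.
\item Adding 1 to a coordinate of the right side of (\ref{eq:cong}) changes
$\langle\nu,w\rangle$ by at most 2. Indeed, we can add 1 modulo $m$ to that
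coordinate of $\omega_{s_i}$. This coordinate is uniform under $\nu$, so the
expected movement is $2(m-1)/m$.
\end{itemize}
Now compare $\langle\eta^t_{ij},w\rangle$ with $\langle\eta^{t+1}_{ij},w\rangle$.
If $i$ or $j$ changes its sheet, they differ by at most $2m$. This happens at
most $mX$ times.

Otherwise, $y_j-y_i$ changes by at most 2 in each coordinate, and so does its
floor. Also, $\chi$ changes by at most $2/m$. The difference is then at most
$(2/m)\cdot m+4\cdot2=10$. It is zero unless the sheets differ, one of the two
markers moves, and $\chi>0$ in step $t$ or $t+1$. These conditions give
$\|y_i(t)-y_j(t)\|\le2m+2\le3m$, so $(i,j,t)$ or $(j,i,t)$ is a near miss.

We can thus apply Lemma~\ref{lem:evade} with $\sum_t\delta_t\le2X+10Y/m^2$. It
yields offsets $\omega^t$ that do not collide in step $t$, with
\begin{equation}\label{eq:Z}
Z:=\sum_td(\omega^t,\omega^{t+1})\le20\,(X+Y/m^2).
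\end{equation}

\subsubsection{Assembling the routing}
Define $h_t$ on $U_t$ by
\[h_t(z_i(t))=y_i(t)+\omega^t_{s_i(t)}.\]
On the markers of one sheet, this is a symmetry. By (P1), $h_t$ is well defined
and preserves edges. It is injective, since $\omega^t$ does not collide. So $h_t$
embeds the subgraph induced by $U_t$, and one SWAP turns $h_t\circ\alpha_{t-1}$
into $h_t\circ\alpha_t$. By (P2), $\|h_t(z)-F(z)\|\le5m$ for all $z\in U_t$.

The new routing starts in $h_1\circ\alpha_0$. It performs these single SWAPs, and
in between it relocates from $h_t\circ\alpha_t$ to $h_{t+1}\circ\alpha_t$ by
Lemma~\ref{lem:reloc}. It passes in order through allocations that have all
adjacencies of $\alpha_0,\ldots,\alpha_S$, so it executes $\Gamma$. These
allocations lie in $[-5m,\lambda+5m]^2$, and relocations follow shortest paths.
So the routing stays in $B(o,C_0\lambda)$ if $C_0$ is large enough.

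It remains to count the SWAPs for relocation. Let $z=\alpha_t(q)$. The second
marker of $q$ lies on $z$ in step $t$. The first lies on $z$ in step $t+1$, and
by (P1) it shares its sheet with the second. If the second marker keeps its
sheet, then $\|h_{t+1}(z)-h_t(z)\|\le d(\omega^t,\omega^{t+1})$. Otherwise this
distance is at most $10m$, which happens at most $X$ times in total. By
Lemma~\ref{lem:reloc}, (\ref{eq:Z}) and (\ref{eq:XY}), all relocations together
cost at most
\begin{align*}
2\kappa\,(nZ+10mX)&\le40\kappa m\,(X+Y/m^2)\\
&\le4\cdot10^4\,\kappa\,nS/\lambda .
\end{align*}
This proves Theorem~\ref{thm:fold}.\hfill$\Box$

\subsection{Algorithm for layout synthesis with one subarchitecture}
The folding is only needed for the proof. The resulting method
(Alg.~\ref{alg:ball}) calls any exact tool \textsc{Map} once, on
$O(n^2/\varepsilon^2)$ qubits. It enumerates no subgraphs and needs no
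isomorphism checks.

\begin{algorithm}[t]
\caption{Mapping to a single ball}\label{alg:ball}
\begin{algorithmic}[1]
\Require Circuit $\Gamma$ with $n$ qubits, tolerance $0<\varepsilon\le1$
\Require Platform $P$ that contains $B(o,C_0^2n/\varepsilon)$
\Ensure A routing with at most $(1+\varepsilon)\,\opt(\Gamma,P)$ SWAPs
\Procedure{MapWithBall}{$P,\Gamma,\varepsilon$}
\State $A\gets B(o,C_0^2n/\varepsilon)$
\State \Return $\textsc{Map}(\Gamma,A)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The guarantee is Theorem~\ref{thm:fold} with $\lambda=C_0n/\varepsilon$. If the
algorithm returns $S$ SWAPs, it also certifies that no layout on the whole
platform has fewer than $S/(1+\varepsilon)$. One can implement \textsc{Map} as a
shortest-path search, whose states consist of an allocation and the number of
executed gates. For $n\ge2$ this takes time $|\Gamma|\cdot(n/\varepsilon)^{O(n)}$,
independent of the platform size.

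\section{Lower Bounds for All Subarchitectures}\label{sec:lower}
We now show that enumerating subarchitectures cannot improve on the ball by more
than constant factors. We first build circuits that force the qubits into
prescribed shapes, and find shapes that do not fit into a small set. We then
prove items 1 and 2 of Theorem~\ref{thm:main}. Throughout, $n$ is sufficiently
large.

\subsection{Circuits that force rigid formations}
We choose a finite vertex set $T$, the \emph{tile}, and two independent
translation symmetries $u,v$:
\begin{itemize}
\item \emph{Square grid.} $T$ is a face, and $u,v$ shift by two edges along the
two axes.
\item \emph{Square-octagon.} $T$ is an octagon. The vectors $u,v$ are
perpendicular, and each takes $T$ to the opposite octagon of an adjacent square.
\item \emph{Heavy-hex.} Let $a,b$ be the vectors, at $60^\circ$, from the centre
of a face to the centres of two neighbouring faces. Put $u=2a+2b$ and $v=4b-2a$.
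Let $T_0$ consist of this face and its six neighbours. Two subdivided edges join
$T_0$ to $T_0+u$, and two join it to $T_0+v$. The tile $T$ is $T_0$ with the
midpoints of these four edges.
\end{itemize}
For a \emph{cell} $z\in\Z^2$, write $\hat z=z_1u+z_2v$. The translates $T+\hat z$
are pairwise disjoint. For a set $V$ of cells, let $T(V)$ be the subgraph induced
by the translates with $z\in V$. Two cells are neighbours if they differ by
$e_1=(1,0)$ or $e_2=(0,1)$. Fix a vertex $x_0\in T$.

\begin{lemma}\label{lem:rigid}
Let $V$ be a finite connected set of at least two cells. Then $T(V)$ is
connected, and each embedding of $T(V)$ into $\Lambda$ is the restriction of a
symmetry.
\end{lemma}
\begin{proof}
First let $V$ consist of two neighbours. Then $T(V)$ is a union of 3, 3 or 15
faces, respectively, which are connected through shared edges. In the heavy-hex
case there are also some pendant midpoints.

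In all three lattices, a cycle that has the length of a face is a face.%
\footnote{This is clear for 4-cycles in the grid and 6-cycles in the hexagonal
tiling. In the square-octagon lattice, a cycle other than a square has at least
four edges outside the squares, and no two of them are consecutive. So it has
length at least 8, with equality only for an octagon.}
So an embedding maps faces to faces. After composing it with a symmetry, we may
assume that it fixes one face pointwise. In the first two lattices, take a square
for this. In the heavy-hex lattice, take any of the faces: it has a vertex of
degree 3 in $T(V)$, which cannot be sent to a midpoint.

If a face of $T(V)$ shares an edge with a fixed face, its image contains that
edge and differs from the fixed face. So it is fixed pointwise too, and by
induction all faces are. A pendant midpoint is the only remaining neighbour of a
fixed vertex, so it is also fixed.

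For larger $V$, we get a symmetry for each pair of neighbours. Two such
symmetries that agree on a tile are equal, since a tile contains three
non-collinear points. As $V$ is connected, they are all equal.
\end{proof}

A \emph{formation} places $b\ge2$ numbered tiles on distinct cells
$z_1,\ldots,z_b$ that form a connected set. We identify it with the allocation
that puts qubit $(i,x)$ on $x+\hat z_i$, for $i\le b$ and $x\in T$. If $b|T|<n$,
the other qubits get no gates, and we treat them like empty vertices.

Repeating gates to force an allocation is a known device~\cite{Peham,Ito}, as is
serializing gates through shared qubits~\cite{Ping}. We use them in the following
form.

\begin{lemma}\label{lem:force}
For formations $\alpha_0,\ldots,\alpha_J$ of the same tiles and any integer
$B\ge0$, there is a circuit $\Gamma$ such that:
\begin{itemize}
\item[(a)] Every routing that passes through $\alpha_0,\ldots,\alpha_J$ in order
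executes $\Gamma$.
\item[(b)] Every routing on $\Lambda$ that executes $\Gamma$ with at most $B$
SWAPs passes through $g_0\circ\alpha_0,\ldots,g_J\circ\alpha_J$ in order, for
some symmetries $g_j$.
\end{itemize}
\end{lemma}
\begin{proof}
The pairs of qubits that are adjacent under $\alpha_j$ form a connected graph.
Let $\Gamma_j$ apply CX gates along a closed walk from qubit $(1,x_0)$ that uses
all its edges. Let $\Gamma$ consist of $B+1$ copies of $\Gamma_0$, then $B+1$
copies of $\Gamma_1$, and so on. Then (a) is clear. For (b), some copy of each
$\Gamma_j$ is executed under a single allocation $\beta_j$. So
$\beta_j\circ\alpha_j^{-1}$ is an embedding, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{Shapes that do not fit}
Marstrand~\cite{Marstrand} proved that a plane set that contains a copy of every
curve of length 1 has area bounded away from zero. The next lemma is a discrete,
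randomized analogue, and the multi-scale idea is his. For $\ell>0$, a set $W$ of
cells \emph{$\ell$-fits} in a set $H\subseteq\mathbb R^2$ if there are a point
$x$ and $R\in\mathcal R$ with $x+\ell R\hat z\in H$ for all $z\in W$.

\begin{lemma}\label{lem:worm}
For each $K\ge1$ there is a random connected set $W$ of at most $900\sqrt K$
cells, with $0\in W$, such that the following holds. For every $\ell>0$ and every
set $H$ of at most $K$ points, the probability that $W$ $\ell$-fits in $H$ is at
most $1/4$.
\end{lemma}
\begin{proof}
Let $I\ge1$ be the least integer with $16^I\ge12K$. For $i=1,\ldots,I$, put
$r_i=64\cdot4^{I-i}$, and choose $v_i$ uniformly and independently from
$\{0,\ldots,r_i-1\}^2$. Start with $W_{I+1}=\{0\}$. Let $W_i$ be the union of
$W_{i+1}$, $W_{i+1}+v_i$, and a shortest path of cells from $0$ to $v_i$. Then
$W=W_1$ is connected and contains all subset sums of the $v_i$. It consists of
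$2^{i-1}$ paths of length less than $2r_i$ for each $i$. So
\[|W|\le1+\sum_i2^ir_i\le64\cdot4^I<256\sqrt{12K}<900\sqrt K.\]

Let $H_0$ be the set of all $z\in\mathbb R^2$ with $\ell R(z_1u+z_2v)\in H$ for
some $R\in\mathcal R$. It has at most $12K$ points. Put
$H_i=H_{i-1}\cap(H_{i-1}-v_i)$. If $W$ $\ell$-fits in $H$, then a translate of
$W$ lies in $H_0$, and so $H_I\ne\emptyset$.

Put $K_i=16^I/32^i$, so that $|H_0|\le K_0$. Each ordered pair of points of
$H_{i-1}$ has difference $v_i$ with probability at most $r_i^{-2}$. Given
$|H_{i-1}|\le K_{i-1}$, Markov's inequality therefore bounds the probability of
$|H_i|>K_i$ by
\[\frac{K_{i-1}^2}{r_i^2K_i}=\frac{2^{-i}}4.\]
These bounds sum to less than $1/4$. If none of these events occurs, then
$|H_I|\le K_I<1$.
\end{proof}

\subsection{Unbounded loss with few ancillas}
\begin{proposition}\label{prop:inf}
There is a constant $c_0>0$ such that $\rho_P(n,k)=\infty$ if $N\le c_0n^2$ and
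$P$ contains a $Cn$-ball, for a large enough constant $C$.
\end{proposition}
\begin{proof}
Let $b=\lfloor n/|T|\rfloor$, and choose $c_0$ such that $900\sqrt N\le b$. Let
$\alpha_0,\ldots,\alpha_J$ list all formations of $b$ tiles that occupy cell $0$.
They lie within distance $O(n)$ of the origin. By Lemma~\ref{lem:reloc}, some
routing on $P$ passes through all of them in order, say with $S_0$ SWAPs. For any
$B$, the circuit $\Gamma$ of Lemma~\ref{lem:force} thus has
$\opt(\Gamma,P)\le S_0$.

Let $A$ have at most $N$ vertices. By Lemma~\ref{lem:worm}, some connected set of
at most $b$ cells, containing $0$, does not 1-fit in $A$. Extend it to the cell
set of a formation $\alpha_j$. Then no symmetry maps $\alpha_j$ into $A$, so
$\opt(\Gamma,A)>B$ by Lemma~\ref{lem:force}(b). Since $S_0$ does not depend on
$B$, the ratio is unbounded.
\end{proof}

\subsection{The loss with many ancillas}
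\begin{proposition}\label{prop:glider}
There is a constant $c'>0$ such that $\rho_P(n,k)\ge1+c'n/\sqrt N$ if
$N\ge c_0n^2$ and $P$ contains a $C\sqrt N$-ball, for a large enough constant
$C$.
\end{proposition}

We let a rigid hook travel over the platform. On a subarchitecture, it has to be
turned or pulled back at a cost of $\Omega(n^2)$ SWAPs, about once for every
$O(n\sqrt N)$ SWAPs that it spends on travelling.

\subsubsection{Moving a hook}
Let $\ell=\Theta(n)$ be the largest integer with $(2\ell+2)|T|\le n$. The
\emph{hook} is the path of cells $p_0,\ldots,p_{2\ell}$ that runs up from $(0,0)$
to $(0,\ell)$, and then right to $(\ell,\ell)$. One more tile, the \emph{helper},
rests on $(0,-1)$. A \emph{hop} moves one tile to an empty cell at
$\ell_1$-distance at most 2, such that the cell set is connected afterwards.

A \emph{unit step} shifts this cell set by $e\in\{e_1,e_2\}$, using $O(\ell)$
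hops. First the helper hops along the side of the hook to $p_{2\ell}+e$. Now the
cell set is $V_{2\ell}$, where
\[V_i=\{p_0,\ldots,p_i\}\cup\{p_i+e,\ldots,p_{2\ell}+e\}.\]
Each $V_i$ is a monotone path. To get $V_{i-1}$ from $V_i$, the tile on $p_i$
hops to $p_{i-1}+e$, unless these cells coincide. The set $V_0$ is the shifted
hook with one more tile on $p_0$. This tile becomes the helper and hops to its
resting cell. A unit step by $-e$ runs through the same cell sets backwards.
Every formation along the way contains a horizontal and a vertical run of at
least $\ell/2$ consecutive cells.

\subsubsection{The cost of deviating}
Let $\alpha_0,\ldots,\alpha_J$ be the formations in a sequence of unit steps, so
that consecutive ones differ by a hop. By Lemma~\ref{lem:reloc},
$s_j=\sw(\alpha_{j-1},\alpha_j)$ is at most a constant $s^*$. A shortest SWAP
sequence for a hop stays within distance $s^*$ of the formation.

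Suppose that a routing passes through
$g_0\circ\alpha_0,\ldots,g_J\circ\alpha_J$. Let $s_j+\Delta_j$ be its number of
SWAPs between $g_{j-1}\circ\alpha_{j-1}$ and $g_j\circ\alpha_j$. We call
$\Delta_j$ the \emph{excess}.

\begin{lemma}\label{lem:excess}
There is a constant $c_1>0$ such that:
\begin{itemize}
\item[(a)] If $g_j-g_{j-1}$ is a constant vector $a$, possibly zero, then
$\Delta_j\ge c_1\ell\|a\|$.
\item[(b)] Otherwise, $\Delta_j\ge c_1\ell^2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $g_j=g_{j-1}$, then $\Delta_j\ge0$, since symmetries preserve $\sw$.
Otherwise, let $E=D(g_{j-1}\circ\alpha_j,\,g_j\circ\alpha_j)$. We have
$D(\alpha_{j-1},\alpha_j)\le2s^*$. The triangle inequality and
Lemma~\ref{lem:reloc} give $s_j+\Delta_j\ge E/2-s^*$, so $\Delta_j\ge E/2-2s^*$.

In case (a), more than $\ell$ qubits are displaced by $a$, so $E\ge\ell\|a\|$.
Also $\|a\|\ge1/\kappa$, as $a$ is the difference of two distinct vertices.

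In case (b), the linear parts $R$ and $R'$ differ. So $(R-R')u$ or $(R-R')v$ is
non-zero, and has norm $\Omega(1)$ because $\mathcal R$ is finite. Take a run of
at least $\ell/2$ cells $z$ in that direction. Along it, the vectors
$(g_j-g_{j-1})(x_0+\hat z)$ form an arithmetic progression with this non-zero
difference. Their norms sum to $\Omega(\ell^2)$, so $E=\Omega(\ell^2)$.

In both cases $E\ge8s^*$ for large $n$, and then $\Delta_j\ge E/4$.
\end{proof}

\subsubsection{Tours}
Let $W$ be a connected set of cells with $0\in W$. In the \emph{tour} of $W$, the
hook walks around a spanning tree of $W$, scaled by $\ell$, starting and ending
at position $0$. At each position $\ell z$ with $z\in W$, it makes one
\emph{sweep}: $\ell$ unit steps by $e_1$, followed by $\ell$ unit steps back. A
tour has at most $4\ell|W|$ unit steps, so its $s_j$ sum to $O(\ell^2|W|)$.

\begin{lemma}\label{lem:tour}
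There are constants $c_2,C_2>0$ such that for every subgraph
$A\sqsubseteq\Lambda$ with at most $N$ vertices, there is a set $H_A$ of at most
$C_2N/\ell^2$ points with the following property. If a routing on $A$ has total
excess less than $c_2\ell^2$ on the tour of $W$, then $W$ $\ell$-fits in $H_A$.
\end{lemma}
\begin{proof}
Let $g$ be the symmetry at the start of the tour, with linear part $R$. Let
$\psi$ be the linear function with $\psi(u)=1$ and $\psi(v)=0$. If $c_2$ is small
enough, Lemma~\ref{lem:excess} shows that all symmetries on the tour have the
form $g_j(x)=g(x+a_j)$, where the vectors $a_j$ start at 0 and
\[\sum_j\|a_j-a_{j-1}\|\le\ell,\qquad\sum_j|\psi(a_j-a_{j-1})|\le\ell/4.\]

Consider the sweep at $\ell z$. Let $b_i$ be the value of $a_j$ after $i$ of its
unit steps. The vertical arm of the hook shows that $A$ contains the vertices
\[g(x_0+\ell\hat z+iu+b_i+i'v),\qquad0\le i,i'\le\ell.\]
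The numbers $\psi_i=i+\psi(b_i)$ satisfy $\psi_\ell-\psi_0\ge3\ell/4$. At index
$i$, their running maximum grows by at most $1+|\psi(b_i-b_{i-1})|$. So it grows
at least $\ell/2$ times, and the $\psi_i$ take at least $\ell/2$ distinct values.
Distinct values put the arm on distinct parallel lines. Hence $A$ has at least
$\ell^2/2$ vertices within distance $O(\ell)$ of $g(x_0)+\ell R\hat z$.

Choose a cell $z^*$ such that $\ell R\hat z^*$ is within $O(\ell)$ of $g(x_0)$.
Then, for some constant $C_1$ and all $z\in W$, $A$ has at least $\ell^2/2$
vertices within distance $C_1\ell$ of $\ell R\hat z^*+\ell R\hat z$.

Define $H_A$ as the set of all points $\ell R'\hat y$, with $R'\in\mathcal R$ and
$y\in\Z^2$, that have at least $\ell^2/2$ vertices of $A$ within distance
$C_1\ell$. This set depends only on $A$, and we have just shown that $W$
$\ell$-fits in it. Each vertex is within $C_1\ell$ of $O(1)$ points of the form
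$\ell R'\hat y$. So $|H_A|=O(N/\ell^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glider}]
Let $K=\max(1,C_2N/\ell^2)$, which is $O(N/n^2)$. Draw $Q=6|P|$ independent sets
$W$ from Lemma~\ref{lem:worm}, where $|P|$ is the number of vertices of $P$. Fix
a subarchitecture $A$ with at most $N$ vertices. By Hoeffding's inequality, the
probability that more than half of the sets $\ell$-fit in $H_A$ is at most
$e^{-Q/8}<2^{-|P|}$. There are at most $2^{|P|}$ subarchitectures. So we can fix
the $Q$ sets such that for every such $A$, at least half of them do not
$\ell$-fit in $H_A$.

Concatenate their tours, and let $S^*=\sum_js_j$. Each set has $O(\sqrt N/n)$
cells, so $S^*=O(Qn\sqrt N)$, and the tours stay within distance $O(\sqrt N)$ of
the origin. Let $\Gamma$ be the circuit of Lemma~\ref{lem:force} for these
formations and $B=2S^*$. If $C$ is large enough, then $\opt(\Gamma,P)\le S^*$.

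Consider a routing of $\Gamma$ on $A$ with at most $2S^*$ SWAPs. By
Lemma~\ref{lem:force}(b), it passes through symmetric copies of all formations.
Every excess is non-negative by Lemma~\ref{lem:excess}. By Lemma~\ref{lem:tour},
at least $Q/2$ tours have excess at least $c_2\ell^2$. Therefore
\begin{align*}
\opt_k(\Gamma,P)&\ge\min\bigl(2S^*,\;S^*+c_2\ell^2Q/2\bigr)\\
&\ge(1+c'n/\sqrt N)\,S^*
\end{align*}
for a small constant $c'$, where we use $N\ge c_0n^2$ for the first term.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Take $n_0$ so large that
$n\le c_0n^2/2$. If $k\le c_0n^2/2$, then $N\le c_0n^2$, and
Proposition~\ref{prop:inf} gives item 1. Item 2 is trivial whenever that
proposition applies. Otherwise $N>c_0n^2$, so $k\ge n$ and $N\le2k$, and item 2
follows from Proposition~\ref{prop:glider}.\hfill$\Box$

\section{Conclusion and Future Perspectives}
We have determined how much an ancilla bound can cost on three lattices used in
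superconducting hardware. On large platforms, $\Theta(n^2/\varepsilon^2)$
ancillas are necessary and sufficient to guarantee a SWAP count within a factor
$1+\varepsilon$ of the global optimum, for $0<\varepsilon\le1$. One ball achieves
this for all circuits. This gives a worst-case answer to the question about the
required number of ancillas in~\cite{Peham,MPS}.

The lower bounds rely on long, specially built circuits. They do not contradict
the experiments in~\cite{MPS}, where ancillas rarely saved a SWAP. It would be
useful to identify classes of circuits for which $O(n)$ ancillas suffice.

Several other questions remain. Our constants are far from optimized, and for
$cn^2<k<Cn^2$ we only have the lower bound. The upper bound needs a ball without
defective qubits or couplers, so one could ask how many defects it tolerates.
Finally, we only considered the number of SWAP gates. The corresponding trade-off
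for circuit depth is open.

\begin{thebibliography}{99}
\bibitem{Siraichi} M.~Y. Siraichi, V.~F. dos Santos, C.~Collange, and F.~M.~Q.
Pereira, ``Qubit allocation,'' in \emph{Proc. CGO}, 2018.
\bibitem{Ito} T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, and Y.~Okamoto,
``Algorithmic theory of qubit routing,'' in \emph{Proc. WADS}, 2023,
arXiv:2305.02059.
\bibitem{Wille} R.~Wille, L.~Burgholzer, and A.~Zulehner, ``Mapping quantum
circuits to IBM QX architectures using the minimal number of SWAP and H
operations,'' in \emph{Proc. DAC}, 2019, arXiv:1907.02026.
\bibitem{Shaik} I.~Shaik and J.~van de Pol, ``Optimal layout synthesis for deep
quantum circuits on NISQ processors with 100+ qubits,'' in \emph{Proc. SAT},
2024, arXiv:2403.11598.
\bibitem{Valois} J.-P. Valois and N.~Melab, ``POQitA: A scalable parallel
branch-and-bound for SWAP-optimal qubit mapping,'' 2026, arXiv:2612.15860.
\bibitem{Burgholzer} L.~Burgholzer, S.~Schneider, and R.~Wille, ``Limiting the
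search space in optimal quantum circuit mapping,'' in \emph{Proc. ASP-DAC}, 2022,
arXiv:2112.00045.
\bibitem{Peham} T.~Peham, L.~Burgholzer, and R.~Wille, ``On optimal
subarchitectures for quantum circuit mapping,'' \emph{ACM Trans. Quantum
Comput.}, 2023, arXiv:2210.09321.
\bibitem{MPS} K.~V. Milkevych, J.~van de Pol, and I.~Shaik, ``Practical
subarchitectures for optimal quantum layout synthesis,'' 2025, arXiv:2507.12976.
\bibitem{Miltzow} T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and
T.~Uno, ``Approximation and hardness of token swapping,'' in \emph{Proc. ESA},
2016.
\bibitem{BLS} A.~Borodin, N.~Linial, and M.~E. Saks, ``An optimal on-line
algorithm for metrical task system,'' \emph{J. ACM}, vol.~39, no.~4, 1992.
\bibitem{Arora} S.~Arora, ``Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems,'' \emph{J. ACM}, vol.~45, no.~5,
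1998.
\bibitem{Ping} S.~Ping, W.-H. Lin, D.~B. Tan, and J.~Cong, ``Assessing quantum
layout synthesis tools via known optimal-SWAP cost benchmarks,'' 2025,
arXiv:2502.08839.
\bibitem{Marstrand} J.~M. Marstrand, ``Packing smooth curves in $\mathbb R^q$,''
\emph{Mathematika}, vol.~26, 1979.
\end{thebibliography}
\end{document}
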